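\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Planar monomials and critical points]{Planar monomials and critical points of permutation polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A function $f\colon\F_q\to\F_q$ is planar, or perfect nonlinear, if
$f(x+a)-f(x)$ permutes $\F_q$ for all $a\in\F_q^*$. Zieve determined the
planar monomials $x^t$ with $q\ge(t-1)^4$, by combining the classification of
tame exceptional polynomials with a theorem of Leducq whose proof is a long
study of curve singularities. We give a short proof which needs neither
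ingredient. It uses Weil's bound, one double count, and a calculation at the
critical points of $(x+1)^t-(x-1)^t$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a power $q=p^r$ with $r\ge1$. We call
$f\colon\F_q\to\F_q$ \textit{planar} if $f(x+a)-f(x)$ permutes $\F_q$ whenever
$a\in\F_q^*$. Dembowski and Ostrom \cite{DO} introduced these functions in order
to build projective planes, and cryptographers know them as \textit{perfect
nonlinear functions} \cite{NK}. Replacing $t$ by $pt$ does not affect the
planarity of a monomial $x^t$, so one may assume that $p\nmid t$. Two families
of exponents are known to give planar monomials on $\F_{p^r}$ \cite{CM,DO}:
\begin{align}
&t=p^i+1, &&\text{with $0\le i<r$ and both $p$ and $r/\gcd(i,r)$ odd;}\label{DO}\\
&t=(3^i+1)/2, &&\text{with $p=3$, $\,2<i<r$ and $\gcd(i,2r)=1$.}\label{CM}
\end{align}
It is conjectured that every planar monomial is equivalent to one of these.
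This has been verified for $r\le3$ \cite{J,C,BCV}, for $r=4$ when $p>3$
\cite{CL}, and for $r$ a power of $2$ when $p>5$ \cite{BB}. Zieve \cite{Z}
settled the case in which $q$ is large compared with $t$, and our purpose is to
give a simpler proof of his result.

\begin{thm}\label{main}
Let $t$ be a positive integer with $p\nmid t$ and $(t-1)^4\le p^r$. If $x^t$ is
planar on $\F_{p^r}$, then $t$ satisfies \eqref{DO} or \eqref{CM}.
\end{thm}

As Zieve observed, this yields the following statement, which confirms two
conjectures from \cite{HMM}.

\begin{cor}\label{maincor}
Let $t$ be a positive integer. There are infinitely many $r$ for which $x^t$ is
planar on $\F_{p^r}$ precisely when, for some $i\ge j\ge0$, either
\begin{itemize}
\item $p>2$ and $t=p^i+p^j$, or
\item $p=3$, the difference $i-j$ is odd, and $t=(3^i+3^j)/2$.
\end{itemize}
\end{cor}

To our knowledge, the only previous proof of Theorem~\ref{main} is the one
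in \cite{Z}. It has two unrelated halves. For $t\equiv1\pmod p$ it quotes Leducq
\cite{L}, who sorts the singularities of a plane curve into eight types, bounds
the intersection numbers for each type, and then applies B\'ezout's theorem in
a series of numerical cases. For $t\not\equiv1\pmod p$, where partial results
had been obtained in \cite{HMM}, it uses the classification of indecomposable
exceptional polynomials of degree prime to $p$, which rests on theorems of
Burnside and Schur. This produces a Dickson polynomial, which is then analyzed
by means of coefficient computations and Lucas's theorem.

We deduce both halves from a single counting result, Proposition~\ref{count}.
It says that if $F$ is a permutation polynomial of small degree, then the fibers
of $F$ through its critical points cannot contain too many simple points. For
$F=(x+1)^t-(x-1)^t$ we show that they do contain too many, unless $t-1$ or
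$2t-1$ is a power of $p$. The proof involves no intersection numbers, group
theory, or Dickson polynomials, and the only substantial result it quotes is
Weil's bound.

Several of the ideas have earlier sources. The change of variable which makes
$F$ odd is taken from \cite{Z}. Studying such problems through the points where
components of a curve meet goes back to Janwa, McGuire and Wilson \cite{JMW},
and the local expansion \eqref{local} is a one-variable form of a computation in
\cite{L}. The double count is the standard one for Babai's distinguishing
numbers \cite{B}, or equivalently for the indistinguishing numbers of an
association scheme \cite{MP}, which are known to bound the number of fixed
points of an automorphism (see \cite{PV}). We bound a set of critical points by
exhibiting a polynomial which vanishes on it to high order, in the manner of
Stepanov \cite{S}.

Section~2 recalls Weil's bound and a standard consequence of it. Section~3
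contains the counting result, and Theorem~\ref{main} and
Corollary~\ref{maincor} are derived in Sections 4 and~5.

\section{Background results}

Throughout, $K$ is an algebraic closure of $\F_q$. We need Weil's bound in a
form which allows singular curves \cite{AP,LY}.

\begin{prop}\label{weil}
An absolutely irreducible projective plane curve of degree $d$ over $\F_q$ has
at least $q+1-(d-1)(d-2)\sqrt q$ points over $\F_q$.
\end{prop}

Let $F\in\F_q[x]$ have degree $n\ge2$ and leading coefficient $a$, and suppose
that $F'\ne0$. Write
\begin{equation}\label{factor}
\frac{F(x)-F(y)}{x-y}=a\prod_{i=1}^m g_i(x,y)
\end{equation}
with each $g_i$ irreducible in $K[x,y]$, and let $d_i$ be the total degree of
$g_i$. The left side has total degree $n-1$ and contains the term $ay^{n-1}$.
Hence $\sum d_i=n-1$, and we may take each $g_i$ to be monic of degree $d_i$ in
$y$. Putting $y=x$ gives
\begin{equation}\label{diag}
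F'(x)=a\prod_{i=1}^m g_i(x,x),
\end{equation}
so that no $g_i(x,x)$ is the zero polynomial. The following fact is classical.

\begin{lemma}\label{conj}
If $F$ permutes $\F_q$ and $q\ge n^4$, then no $g_i$ lies in $\F_q[x,y]$.
\end{lemma}

\begin{proof}
Suppose that $g_i\in\F_q[x,y]$. Since $F$ is injective on $\F_q$, every
$\F_q$-point of the projective curve defined by $g_i$ lies on the line $y=x$ or
on the line at infinity. So there are at most $2d_i$ such points. But
$\sqrt q\ge(d_i+1)^2$, so by Proposition~\ref{weil} there are more than
$(5d_i-1)\sqrt q$ of them, a contradiction.
\end{proof}

\section{Critical points of permutation polynomials}

\begin{defn}
A \textit{critical point} of $F$ is a root $c\in K$ of $F'$. For such $c$, we
write $s(c)$ for the number of simple roots of $F(x)-F(c)$ in $K$.
\end{defn}

\begin{prop}\label{count}
Let $F\in\F_q[x]$ be a permutation of $\F_q$ of degree $n\ge2$, with $F'\ne0$
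and $q\ge n^4$. Let $C$ be the multiset of roots of $F'$ in $K$. Then there is
a positive integer $d$ such that
\begin{itemize}
\item[(a)] $\sum_{c\in C}s(c)\le(n-1)(d-1)$, and
\item[(b)] at least $2d-(n-1-\deg F')$ members of $C$ satisfy $s(c)<(n-1)/2$.
\end{itemize}
\end{prop}

\begin{proof}
We use the notation of Section~2. Let $C_i$ be the multiset of roots of
$g_i(x,x)$. Then $|C_i|\le d_i$, and by \eqref{diag} the $C_i$ partition $C$.
Let $s_i$ be the largest value of $s$ on $C_i$, with $s_i:=0$ if $C_i$ is empty.
We first show that
\begin{equation}\label{key}
\sum_i d_is_i\le\sum_i d_i(d_i-1).
\end{equation}

Let $T$ be an indeterminate, and let $\Omega$ be the set of roots of $F(x)-T$ in
an algebraic closure of $K(T)$. These roots are transcendental over $K$, so
none is a root of $F'$, and thus $|\Omega|=n$. For $\alpha\in\Omega$, the roots
of $\prod_i g_i(\alpha,y)$ are the other $n-1$ elements of $\Omega$, each
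occurring once. Hence every ordered pair $(\alpha,\beta)$ of distinct elements
of $\Omega$ is a zero of exactly one $g_i$, and we call $i$ the \textit{type} of
the pair. Each $\alpha$ is the first entry of exactly $d_i$ pairs of type $i$.
Call a triple $(\gamma,\alpha,\beta)$ of distinct elements of $\Omega$
\textit{matched} if $(\gamma,\alpha)$ and $(\gamma,\beta)$ have the same type.
There are $n\sum d_i(d_i-1)$ matched triples, and there are $nd_i$ pairs of type
$i$. So \eqref{key} follows if we show that, whenever $(\alpha,\beta)$ has type
$i$ and $c\in C_i$, at least $s(c)$ choices of $\gamma$ make
$(\gamma,\alpha,\beta)$ matched.

Since $g_i$ is irreducible and $\alpha$ is transcendental, we have
$K[\alpha,\beta]\cong K[x,y]/(g_i)$. As $g_i(c,c)=0$, there is a $K$-algebra
homomorphism $K[\alpha,\beta]\to K$ which sends both $\alpha$ and $\beta$ to
$c$. It extends to a homomorphism $\pi\colon K[\Omega]\to K$, because
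$K[\Omega]$ is integral over $K[T]\subseteq K[\alpha,\beta]$ and $K$ is
algebraically closed. Applying $\pi$ to the factorization of $F(x)-T$ gives
\[
F(x)-F(c)=a\prod_{\gamma\in\Omega}\bigl(x-\pi(\gamma)\bigr).
\]
Thus there are $s(c)$ elements $\gamma$ for which $\pi(\gamma)$ is a simple root
of $F(x)-F(c)$. Such a $\gamma$ differs from $\alpha$ and $\beta$, since $c$ is
a multiple root. If $(\gamma,\alpha)$ and $(\gamma,\beta)$ had distinct types
$j$ and $\ell$, then $\pi(\gamma)$ would be a root of both $g_j(x,c)$ and
$g_\ell(x,c)$, and hence a multiple root of $F(x)-F(c)$ by \eqref{factor}. So
$(\gamma,\alpha,\beta)$ is matched, which proves \eqref{key}.

Now put $d:=\max d_i$, say $d=d_1$. By \eqref{key},
\[
\sum_{c\in C}s(c)\le\sum_i d_is_i\le(n-1)(d-1),
\]
which proves (a). Raising coefficients to the $q$-th power permutes the $g_i$,
and by Lemma~\ref{conj} it sends $g_1$ to a different factor, say $g_2$. Then
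$d_2=d$, and $s_2=s_1$ because $s(c^q)=s(c)$. Therefore $2ds_1\le(n-1)(d-1)$, so
that $s(c)<(n-1)/2$ for all $c$ in $C_1$ or $C_2$. Since
\[
|C_1|+|C_2|\ge\deg F'-\sum_{i>2}d_i=\deg F'-(n-1-2d),
\]
we obtain (b).
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $x^t$ be planar on $\F_q$, where $p\nmid t$ and $q=p^r\ge(t-1)^4$. In
characteristic $2$ the polynomial $(x+1)^t-x^t$ takes the same value at $0$ and
$1$, so $p$ is odd. Hence
\[
F(x):=(x+1)^t-(x-1)^t
\]
permutes $\F_q$. Since $F(-x)=(-1)^{t+1}F(x)$ and $F(-1)\ne F(1)$, the integer
$t$ is even and $F(-x)=-F(x)$. The exponent $t=2$ satisfies \eqref{DO} with
$i=0$, so we assume that $t\ge4$.

The degree of $F$ is $n:=t-1\ge3$. Write $n=Qk$, where $Q$ is a power of $p$ and
$p\nmid k$. With $u:=(x+1)^n$ and $v:=(x-1)^n$, we have
\[
F=(x+1)u-(x-1)v,\qquad F'=t(u-v)=t\bigl((x+1)^k-(x-1)^k\bigr)^Q.
\]
So $\deg F'=n-Q$, and the critical points are the $k-1$ elements
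$(\zeta+1)/(\zeta-1)$ with $\zeta^k=1\ne\zeta$. Each critical point $c$
satisfies $c\ne\pm1$ and
\begin{equation}\label{value}
F(c)=2u(c)=2v(c)\ne0.
\end{equation}
Thus $F(x)-F(c)$ and $F(x)+F(c)$ have no common root, and negation interchanges
their roots. It follows that
\begin{equation}\label{square}
F(x)^2-F(c)^2\ \text{ has exactly $2s(c)$ simple roots.}
\end{equation}
The multiple roots of this polynomial are the critical points $b$ with
$F(b)^2=F(c)^2$, and each such $b$ has the same multiplicity here as in
$F(x)-F(b)$. Let $d$ be the integer supplied by Proposition~\ref{count}.

\medskip
First suppose that $Q>1$. If $b$ is a critical point and $w:=u(b)=v(b)$, then
$(b\pm1+y)^n=w\bigl(1+y^Q/(b^Q\pm1)\bigr)^k$, whence
\begin{equation}\label{local}
F(b+y)-F(b)\equiv\frac{2kw}{b^{2Q}-1}\,y^Q\,(b^Q-b-y)\pmod{y^{2Q}}.
\end{equation}
So the multiplicity of $b$ in $F(x)-F(b)$ is $Q+1$ if $b\in\F_Q$, and $Q$
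otherwise. Summed over all critical points, these multiplicities come to at
most $(k-1)Q+Q=n$. The polynomial in \eqref{square} has degree $2n$, so
$s(c)\ge n/2$ for every critical point $c$. Part (b) of
Proposition~\ref{count} now forces $2d\le Q-1$, and then part (a) gives
\[
(n-Q)\,\frac n2\le(n-1)(d-1)<\frac{nQ}2.
\]
Hence $n<2Q$, so $k=1$ and $t=p^i+1$ with $p^i=Q<q$.

To check the last condition in \eqref{DO}, put $e:=\gcd(i,r)$ and suppose that
$r/e$ is even. Then $i/e$ is odd, and $\F_q$ contains $\F_{p^{2e}}$, which has a
nonzero element $z$ with $z^{p^e}=-z$. Thus $z^Q=-z$, so $F=2(x^Q+x)$ vanishes
at both $0$ and $z$. This contradiction shows that \eqref{DO} holds.

\medskip
Now suppose that $Q=1$. Then $F'$ has $n-1$ simple roots, so the multiple roots
of the polynomial in \eqref{square} are double. Group the critical points into
classes according to the value of $F^2$, and let $M(c)$ be the size of the class
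of $c$. By \eqref{square},
\[
s(c)=n-M(c).
\]
Define
\[
G:=(x+1)^{2t-1}-(x-1)^{2t-1},\qquad E:=(2t-1)F^2-2tG,
\]
and note that $\deg E\le2n$. Since $G'=(2t-1)(u^2-v^2)$ and $F-u-v=x(u-v)$, we
find that
\begin{equation}\label{deriv}
E'=2t(2t-1)\,x\,(u-v)^2.
\end{equation}
Let $b$ be a critical point. By \eqref{value} we have $G(b)=2u(b)^2=F(b)^2/2$,
so that $E(b)=nF(b)^2$. Also $(x-b)^2$ divides $E'$ by \eqref{deriv}, and $p$ is
odd, so $(x-b)^3$ divides $E-E(b)$. Therefore $E-nF(c)^2$ vanishes to order at
least $3$ at every point in the class of $c$.

We claim that $E$ is constant. If not, then every critical point $c$ satisfies
\begin{equation}\label{third}
3M(c)\le2n,
\end{equation}
that is, $s(c)\ge n/3$. Part (a) of Proposition~\ref{count} then gives $d>n/3$.
By part (b), at least $2d$ critical points $c$ have $M(c)>(n+1)/2$. As there are
only $n-1$ critical points, at most one class can be this large. So some class
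has size at least $2d>2n/3$, contrary to \eqref{third}. This proves the claim.

It now follows from \eqref{deriv} that $p\mid(2t-1)$, so $G=-E$ is constant.
Write $2t-1=p^i\ell$ with $p\nmid\ell$. Then
$G=\bigl((x+1)^\ell-(x-1)^\ell\bigr)^{p^i}$ has degree $(\ell-1)p^i$, so
$\ell=1$. Thus
\[
t=\frac{p^i+1}2\qquad\text{and}\qquad n=\frac{p^i-1}2,
\]
where $i$ is odd because $t$ is even.

It remains to check the other conditions in \eqref{CM}. Let
$L:=\F_q\cap\F_{p^i}$, so that $z^n=\pm1$ for all $z\in L^*$. In particular
$F(1)=2\cdot2^n=\pm2$, so $F$ maps $\{1,-1\}$ onto $\{2,-2\}$. If $|L|>3$, choose
a square $\zeta\ne1$ in $L^*$. Then $\zeta^n=1$, so $c:=(\zeta+1)/(\zeta-1)$ is
a critical point in $L\setminus\{1,-1\}$, and \eqref{value} gives $F(c)=\pm2$.
This contradicts the injectivity of $F$ on $\F_q$. Hence $|L|=3$, which means
that $p=3$ and $\gcd(i,r)=1$. Finally, $i>2$ because $i$ is odd and $t>2$, and
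$i<r$ because $3^i=2n+1<n^4\le q$. So \eqref{CM} holds, and the theorem is
proved.

\begin{remark}
The choice of $E$ is explained by the identity
$tE=(x^2-1)F'^2+t(t-1)F^2$. The right side is the classical function of Sonin
(see \cite[Ch.~VII]{Sz}) attached to the differential equation
$(x^2-1)F''-2(t-1)xF'+t(t-1)F=0$.
\end{remark}

\section{Proof of Corollary~\ref{maincor}}

Write $t=p^jt_0$ with $p\nmid t_0$. The monomials $x^t$ and $x^{t_0}$ are planar
on the same fields $\F_{p^r}$. If there are infinitely many such fields, then
one of them has $p^r\ge(t_0-1)^4$. By Theorem~\ref{main}, $t_0$ satisfies
\eqref{DO} or \eqref{CM}, so $t$ has one of the two stated forms.

Conversely, suppose that $t$ has one of these forms. Then $t_0$ satisfies
\eqref{DO} or \eqref{CM} for every sufficiently large prime $r$, and so $x^t$ is
planar on $\F_{p^r}$ for all such $r$ by \cite{CM}.

\begin{thebibliography}{99}

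\bibitem{AP} Y. Aubry and M. Perret, \emph{A Weil theorem for singular curves},
in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, Berlin,
1996, 1--7.

\bibitem{B} L. Babai, \emph{On the order of uniprimitive permutation groups},
Ann. of Math. \textbf{113} (1981), 553--568.

\bibitem{BB} C. Beierle and T. Beyne, \emph{A degree bound for planar
functions}, Combinatorial Theory \textbf{5} (2025), no.~3, paper 17.

\bibitem{BCV} E. Bergman, R. S. Coulter and I. Villa, \emph{Classifying planar
monomials over fields of order a prime cubed}, Finite Fields Appl. \textbf{78}
(2022), 101959.

\bibitem{C} R. S. Coulter, \emph{The classification of planar monomials over
fields of prime square order}, Proc. Amer. Math. Soc. \textbf{134} (2006),
3373--3378.

\bibitem{CL} R. S. Coulter and F. Lazebnik, \emph{On the classification of
planar monomials over fields of square order}, Finite Fields Appl. \textbf{18}
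(2012), 316--336.

\bibitem{CM} R. S. Coulter and R. W. Matthews, \emph{Planar functions and planes
of Lenz--Barlotti class II}, Des. Codes Cryptogr. \textbf{10} (1997), 167--184.

\bibitem{DO} P. Dembowski and T. G. Ostrom, \emph{Planes of order $n$ with
collineation groups of order $n^2$}, Math. Z. \textbf{103} (1968), 239--258.

\bibitem{HMM} F. Hernando, G. McGuire and F. Monserrat, \emph{On the
classification of exceptional planar functions over $\F_p$}, Geom. Dedicata
\textbf{173} (2014), 1--35.

\bibitem{JMW} H. Janwa, G. McGuire and R. M. Wilson,
\emph{Double-error-correcting cyclic codes and absolutely irreducible
polynomials over $\mathrm{GF}(2)$}, J. Algebra \textbf{178} (1995), 665--676.

\bibitem{J} N. L. Johnson, \emph{Projective planes of order $p$ that admit
collineation groups of order $p^2$}, J. Geom. \textbf{30} (1987), 49--68.

\bibitem{L} E. Leducq, \emph{Functions which are PN on infinitely many
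extensions of $\F_p$, $p$ odd}, Des. Codes Cryptogr. \textbf{75} (2015),
281--299; arXiv:1006.2610.

\bibitem{LY} D. B. Leep and C. C. Yeomans, \emph{The number of points on a
singular curve over a finite field}, Arch. Math. \textbf{63} (1994), 420--426.

\bibitem{MP} M. Muzychuk and I. Ponomarenko, \emph{On pseudocyclic association
schemes}, arXiv:0910.0682.

\bibitem{NK} K. Nyberg and L. R. Knudsen, \emph{Provable security against
differential cryptanalysis}, in: Advances in Cryptology (CRYPTO '92), Lecture
Notes in Comput. Sci. \textbf{740}, Springer, Berlin, 1993, 566--574.

\bibitem{PV} I. Ponomarenko and A. Vasil'ev, \emph{Cartan coherent
configurations}, arXiv:1602.07132.

\bibitem{S} S. A. Stepanov, \emph{The number of points of a hyperelliptic curve
over a finite prime field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969),
1171--1181.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
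Soc., Providence, 1975.

\bibitem{Z} M. E. Zieve, \emph{Planar functions and perfect nonlinear monomials
over finite fields}, Des. Codes Cryptogr. \textbf{75} (2015), 71--80;
arXiv:1301.5004.

\end{thebibliography}

\end{document}
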